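\documentclass[aps,pra,reprint,floatfix]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\usepackage[colorlinks=true,urlcolor=blue]{hyperref}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}

\begin{document}

\title{Supersolid formation at the roton speed limit with vanishing excitation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A supersolid formed from a superfluid grows out of noise, so its formation is slow and changes from shot to shot. Known shortcuts either leave it excited or are optimized numerically for one initial state. We propose the Bang-Brake-Ramp scheme, which acts only on the scattering length and is the same in every shot. For a continuous transition in the quasi-1D extended Gross-Pitaevskii theory on a ring, we prove that it forms the supersolid in a time $\Gamma^{-1}\ln(1/\epsilon)+\tau+O(1)$ with excitation energy $O(\tau^{-2})$. Here $\epsilon$ is the noise amplitude, $\Gamma$ is the largest available roton growth rate and $\tau$ is a free ramp time. Under an explicit condition on the range of scattering lengths, no protocol is faster than $\Gamma^{-1}\ln(1/\epsilon)-O(1)$. The Bang-Bang method, in contrast, leaves at least the whole condensation energy as excitation. We also obtain the same leading time, with arbitrarily small excitation, in a three-dimensional tube with a mode cutoff, and give closed-form schemes close to the transition.
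\end{abstract}

\maketitle

\section{Introduction}

The long range and anisotropy of their interactions give dipolar Bose-Einstein condensates \cite{lahaye} a roton, a minimum of the excitation spectrum at finite momentum \cite{santos,chomaz18}. When the scattering length $a_s$ is lowered the roton becomes unstable, and the gas may turn into a supersolid, which is both phase coherent and periodically modulated \cite{tanzi,bottcher,chomaz19}. In elongated geometries this transition can be continuous \cite{biagioni,blakie,smith,ilg}.

Crossing it takes time, because the modulation has to grow exponentially from a small seed \cite{formation}. Ala\~na \cite{alana} shortened this time with the Bang-Bang method, in which the gas waits at a scattering length below the target, where the roton grows faster, and is then quenched back. In simulations this roughly halves the formation time, with an excitation comparable to that of a single quench. Appending a slow ramp (the Parachute Jump) removes part of the excitation. More recently, Whitty \textit{et al.} \cite{whitty} reached high fidelities with smooth ramps, optimized numerically for an evolution that starts in the exact ground state. Neither work bounds the excitation or the shortest possible time.

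In an experiment the seed is also random, so the pattern appears at a different time in each shot. A slow linear ramp tolerates this, at a price. In mean-field models it leaves an excitation proportional to the ramp speed times $\ln(1/\epsilon)$, where $\epsilon$ is the noise amplitude \cite{itin}. Reducing the excitation then \emph{multiplies} the formation time by a large factor. (For linear ramps in long tubes see Ref.~\cite{kirkby}, and for counterdiabatic driving across a separatrix see Ref.~\cite{holtzman}.)

This paper shows that the price can be made \emph{additive} and independent of $\epsilon$. The Bang-Brake-Ramp scheme amplifies the roton at the largest available rate $\Gamma$ and then stops it while it is still small, at an instant common to all seeds. This puts the gas below the energy of the superfluid, from where a ramp carries it to the supersolid. Together with a matching lower bound, this determines the minimal formation time at any prescribed excitation:
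\begin{equation}\label{eq:main}
T_{\min}=\Gamma^{-1}\ln(1/\epsilon)+O(1).
\end{equation}

Several ingredients are borrowed. Amplifying first and ramping later is the idea of the Parachute Jump \cite{alana}. Inverse engineering and switching between expulsive and confining oscillators come from shortcuts to adiabaticity \cite{chen,stefanatos}, and double quenches have been used to prepare critical and squeezed states \cite{innocenti,xin}. The use of the energy as a Lyapunov function is classical \cite{weinstein} and also underlies a recent nonlinear adiabatic theorem \cite{bachmann}. The main technical step here is an estimate of this kind that stays uniform up to the critical point, where the gap closes.

Section~\ref{sec:system} introduces the system. Section~\ref{sec:limits} derives the speed limit and the excitation left by the Bang-Bang. The new scheme is presented in Sec.~\ref{sec:scheme}, and its ramp is analyzed in Sec.~\ref{sec:ramp}. Section~\ref{sec:closed} gives closed-form schemes, Sec.~\ref{sec:3D} treats the three-dimensional tube, and Sec.~\ref{sec:losses} discusses losses. We conclude in Sec.~\ref{sec:conclusions}. All results are analytical.

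\section{System}\label{sec:system}

We consider a dipolar condensate in a tube of fixed length, with periodic boundary conditions along $x$. Until Sec.~\ref{sec:3D} the transverse profile is frozen, which gives the quasi-1D extended Gross-Pitaevskii (GP) model \cite{variational} used in Refs.~\cite{formation,alana} to analyze formation times. We set $\hbar=m=1$, write $\langle\cdot\rangle$ for the average over the ring, and normalize $\langle|\psi|^2\rangle=1$. The energy per atom is
\begin{equation}\label{eq:E}
E=\Big\langle \tfrac12|\partial_x\psi|^2+\tfrac{n_0}{2}|\psi|^2\,\tilde V|\psi|^2+\tfrac25\Lambda|\psi|^5\Big\rangle .
\end{equation}
Here $n_0$ is the mean density, and $\tilde V$ multiplies each Fourier component by the bounded even function $g+\tilde V_{\rm dd}(k)$. The contact strength $g$ and the Lee-Huang-Yang coefficient $\Lambda$ are smooth in $a_s$, with $dg/da_s>0$ and $d\Lambda/da_s\ge0$.

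We remove the global phase by writing
\begin{equation}\label{eq:chart}
\psi=e^{i\vartheta}\Big[\sqrt{1-\tfrac12\langle q^2+p^2\rangle}+\frac{q+ip}{\sqrt2}\Big],
\end{equation}
with $q,p$ real and of zero mean. Let $H$ be $E$ minus the energy of the uniform state at the same $a_s$. It is even in $p$, and $z=(q,p)$ obeys $\dot q=\partial_pH$, $\dot p=-\partial_qH$. We use the energy norm $\|z\|^2=\langle q^2+p^2+q_x^2+p_x^2\rangle$, which in one dimension also bounds $z$ pointwise. Near any nodeless state, $H$ and the nonlinear terms of the equations are therefore smooth in this norm, and solutions exist as long as they stay there.

The linearized equations are $\dot q_k=e_kp_k$ and $\dot p_k=-F_kq_k$, with
\begin{equation}
e_k=\frac{k^2}{2},\quad F_k=e_k+2n_0\tilde V(k)+3\Lambda,\quad \omega_k^2=e_kF_k .
\end{equation}
The scattering length is restricted to a window $a_s^{\rm wait}\le a_s\le a_s^{\rm i}$, which has the critical value $a_s^c$ in its interior. We make two assumptions.

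(i) At $a_s^c$ a single pair of modes $\pm k_R$ is soft, and $F_k>0$ for the other $k\neq0$. At $a_s^{\rm wait}$ this pair grows strictly faster than any other.

We take $r=-\omega_{k_R}^2$ as the control parameter. It decreases with $a_s$, and the window becomes $-\Omega^2\le r\le\Gamma^2$. With $e_R=e_{k_R}$, the roton amplitude is the two-component vector
\begin{equation}
A=\langle fq\rangle/e_R,\qquad f=\sqrt{2e_R}\,(\cos k_Rx,\sin k_Rx).
\end{equation}
To linear order $\dot A=\langle fp\rangle$ and $\ddot A=rA$.

The order of the transition follows from a Landau expansion. Inserting $|\psi|^2=1+c_1\cos k_Rx+c_2\cos2k_Rx$ in Eq.~\eqref{eq:E} at $r=0$ gives, to leading order,
\begin{equation*}
H=\tfrac18F_{2k_R}c_2^2+\tfrac3{32}(\Lambda-2e_R)c_1^2c_2+\tfrac{16e_R-3\Lambda}{512}c_1^4 .
\end{equation*}
Minimizing over $c_2$, with $c_1\simeq2\sqrt{e_R}|A|$, we get $H\simeq u|A|^4/4$, where
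\begin{equation}
u=\frac{e_R^2}{8}\left[16e_R-3\Lambda-\frac{9(\Lambda-2e_R)^2}{F_{2k_R}}\right].
\end{equation}

(ii) The transition is continuous, $u>0$, and the target lies on the branch of supersolids born at $a_s^c$. Up to the target, this branch stays in the window, is smoothly labeled by $\rho=|A|$, and consists of real nodeless minima of $H$ that are nondegenerate up to translations.

For targets close enough to $a_s^c$, all of (ii) follows from (i) and $u>0$. Continuous transitions are found numerically at intermediate densities \cite{blakie,smith}. We write the branch as $r=r_0(\rho)=u\rho^2+O(\rho^4)$ and the target as $\rho_f$, with $r_f=r_0(\rho_f)$. The target has energy $H=-E_c$, where $E_c>0$ is its condensation energy. The excitation at the end of a protocol is $\cE=H+E_c$.

The gas starts in the superfluid with some noise, $z(0)=\epsilon\zeta$. For vacuum noise in finitely many modes, $\epsilon\propto N^{-1/2}$, with $N$ the atom number. The part of the seed $\zeta=(\zeta_q,\zeta_p)$ that grows at the rate $\Gamma$ is
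\begin{equation}
\xi=\tfrac12\big\langle f\,(\zeta_q/e_R+\zeta_p/\Gamma)\big\rangle .
\end{equation}
We call a seed \emph{$K$-typical} if $\|\zeta\|\le K$ and $|\xi|\ge1/K$, where $K\geq1$. For any noise of finite norm with $\xi\ne0$ almost surely, such seeds have probability as close to one as desired when $K$ is large. Below, $C$ denotes constants that may change from line to line and do not depend on $\epsilon$.

\section{Limits of the Bang-Bang approach}\label{sec:limits}

A protocol could try to beat the rate $\Gamma$ by driving some mode parametrically. This is excluded by the condition
\begin{equation}\label{eq:window}
(\Gamma^2+\Omega^2)\,e_k\le4\Gamma e_R\,\sigma_k\quad\text{for all }k\ne0,
\end{equation}
where $\sigma_k=\Gamma+[\Gamma^2+\omega_k^2(a_s^{\rm wait})]^{1/2}$. At $k_R$ it reads $\Omega^2\le3\Gamma^2$. For a narrow window nothing else is required, since $\sigma_k/e_k$ stays bounded away from zero for the other modes. The scattering lengths of Ref.~\cite{alana} correspond to $\Omega^2/\Gamma^2\approx3/7$.

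\medskip
\noindent\textbf{Result 1.} \textit{Assume (i), (ii) and $\|\zeta\|\le K$, and let $\epsilon$ be small.}

\textit{(a) If Eq.~\eqref{eq:window} holds, any protocol in the window that ends with $\cE\le E_c/2$ lasts $T\ge\Gamma^{-1}\ln(1/K\epsilon)-C$. This includes protocols tailored to the seed.}

\textit{(b) Any protocol that quenches $a_s$ at $t=0$ and never lowers it again, such as the Bang-Bang, ends with $\cE\ge E_c-CK^2\epsilon^2$.}
\medskip

To prove (a), let $N_k=\sigma_k^2|q_k|^2+e_k^2|p_k|^2$. The linearized equations give
\begin{equation}
\dot N_k=2(\sigma_k^2-\omega_k^2)e_k\,{\rm Re}(q_k^*p_k)\le\frac{|\sigma_k^2-\omega_k^2|}{\sigma_k}N_k .
\end{equation}
By the choice of $\sigma_k$, we have $\sigma_k^2-\omega_k^2=2\Gamma\sigma_k$ at $a_s^{\rm wait}$. Across the window $\omega_k^2$ increases by $(\Gamma^2+\Omega^2)e_k/e_R$, which is at most $4\Gamma\sigma_k$. Hence $\dot N_k\le2\Gamma N_k$ for every protocol. Since $\sum_kN_k/e_k$ is equivalent to $\|z\|^2$, the linear propagator satisfies
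\begin{equation}\label{eq:prop}
\|\cU(t,t')\|\le Ce^{\Gamma(t-t')} .
\end{equation}
The nonlinear terms are $O(\|z\|^2)$. By Duhamel's formula, $m(t)=e^{-\Gamma t}\|z(t)\|$ then obeys $m\le CK\epsilon+C\int_0^te^{\Gamma t'}m^2dt'$. As long as $K\epsilon e^{\Gamma t}$ is below a small constant, this implies $m\le2CK\epsilon$, and so
\begin{equation}\label{eq:lin}
\|z(t)-\epsilon\,\cU(t,0)\zeta\|\le C(K\epsilon e^{\Gamma t})^2 .
\end{equation}
States with $H\le-E_c/2$ lie at a finite distance from the uniform state. They cannot be reached until $K\epsilon e^{\Gamma t}$ exceeds a fixed constant, which is (a).

For (b), note that $|H|\le CK^2\epsilon^2$ after the first quench. Later $H$ changes only through $a_s$, and
\begin{equation}
\frac{\partial H}{\partial a_s}=\frac{n_0}{2}\frac{dg}{da_s}\big(\langle|\psi|^4\rangle-1\big)+\frac25\frac{d\Lambda}{da_s}\big(\langle|\psi|^5\rangle-1\big)
\end{equation}
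is nonnegative by Jensen's inequality. Raising $a_s$ therefore never lowers $H$, which proves (b). This is an exact form of the quench energy balance used in Ref.~\cite{alana}.

The Bang-Bang thus waits at the best possible rate, but no choice of its timing removes the excitation. The ramp of the Parachute Jump likewise starts, up to $O(\epsilon^2)$, at or above the top of the barrier $H=0$.

\section{The Bang-Brake-Ramp approach}\label{sec:scheme}

To get below the barrier, we remove the kinetic energy of the roton before it becomes nonlinear. Choose a ramp time $\tau$ and a small number $\beta$, and set $\eta=\rho_f(\Gamma\tau)^{-2/3}$. The scheme has three steps.

\textit{Bang.} Keep $a_s=a_s^{\rm wait}$ for a time
\begin{equation}
t_w=\frac1\Gamma\ln\frac{\beta\eta\,\Omega}{\epsilon\sqrt{\Omega^2+\Gamma^2}} .
\end{equation}

\textit{Brake.} Return to the superfluid value $a_s^{\rm i}$ for a time
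\begin{equation}
t_b=\Omega^{-1}\arctan(\Gamma/\Omega).
\end{equation}

\textit{Ramp.} Quench to $r_0(\eta)$, just inside the supersolid phase, and follow $r=r_0(\rho(t))$ with
\begin{equation}\label{eq:ramp}
\rho(t)=\rho_f\left(1-\frac{T-t}{\tau}\right)^4
\end{equation}
from $\rho=\eta$ to $\rho=\rho_f$, which is reached at the final time $T$.

\medskip
\noindent\textbf{Result 2.} \textit{Assume (i) and (ii). For every $K$ there are positive $\beta$, $C$, $\tau_0$ and $\alpha$ such that, for $\tau\ge\tau_0$ and $\epsilon\le(C\tau)^{-\alpha}$, the scheme gives}
\begin{equation}\label{eq:result}
T\le\Gamma^{-1}\ln(1/\epsilon)+t_b+\tau,\qquad \cE\le C/\tau^2
\end{equation}
\textit{for all $K$-typical seeds.}
\medskip

Results 1(a) and 2 together give Eq.~\eqref{eq:main}, for any tolerance on $\cE$ below $E_c/2$. Energy is conserved after $T$ and the target is a nondegenerate minimum. The gas therefore stays within $O(1/\tau)$ of a translate of the target, and its infidelity is $O(\tau^{-2})$ at all later times.

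The bound on $T$ is immediate. For the bound on $\cE$ we first follow the two quenches, with constants independent of $K$, $\beta$ and $\eta$. Equation~\eqref{eq:prop} holds for these two steps by (i) alone, and so does Eq.~\eqref{eq:lin}.

In the linear evolution, the growing component leaves the Bang with $A=\epsilon e^{\Gamma t_w}\xi$ and $\dot A=\Gamma A$. During the Brake it is multiplied by $\cos\Omega t+(\Gamma/\Omega)\sin\Omega t$. It comes to rest at $t_b$, \emph{whatever the seed}, with amplitude $A_0=\beta\eta\,\xi$. All other components are $O(K\epsilon e^{\Gamma_2t_w})$, where $\Gamma_2\in(0,\Gamma)$ exceeds their growth rates. We require $\epsilon^{1-\Gamma_2/\Gamma}\le\beta^2\eta^2$, which is the condition on $\epsilon$ in Result 2. Then Eq.~\eqref{eq:lin} gives, at the end of the Brake,
\begin{equation}
z=(A_0\cdot f,\,0)+O(K^2\beta^2\eta^2).
\end{equation}

Now expand $H$ at $r=r_0(\eta)$. The term cubic in $A_0$ vanishes by translation symmetry, so
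\begin{equation}
H\le-\tfrac u2\beta^2|\xi|^2\eta^4+CK^4\beta^4\eta^4+O(\eta^5).
\end{equation}
Choosing $\beta^2\le u/(8CK^6)$ and $\eta$ small, we find
\begin{equation}\label{eq:trapped}
\|z\|=O(\eta),\qquad H\le-\mu_0\eta^4,
\end{equation}
with $\mu_0=u\beta^2/(4K^2)$. Every typical shot thus starts the ramp below the barrier, by a fixed fraction of its height. Since $\eta^3\propto\tau^{-2}$, Result 2 follows from the lemma of the next section.

\section{Excitation along the ramp}\label{sec:ramp}

\noindent\textbf{Lemma.} \textit{Fix $\mu_0>0$. For small $\eta$, the ramp \eqref{eq:ramp} takes every state satisfying Eq.~\eqref{eq:trapped} to a state with $\cE\le C\eta^3$. The constant depends on $\mu_0$ but not on $\eta$.}
\medskip

We first separate the roton from the other modes. Let $X$ be the space of functions $q$ with $A=0$. The Hessian of $H$ is uniformly positive in $q\in X$ and in $p$ along the whole branch. At threshold this follows from (i). Elsewhere it holds because the only zero mode, the translation, changes $A$. By the implicit function theorem, in a fixed neighborhood of the branch there is a smooth $Q(A,r)$ that minimizes $H(q,0,r)$ at given $A$. Call this minimum $W$, and write $R=|A|$. By symmetry $W$ is a smooth function of $R^2$ and $r$, and
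\begin{equation*}
W=-\tfrac r2R^2+\tfrac u4R^4+O(r^2R^2+|r|R^4+R^6).
\end{equation*}
With $q=Q+w$ and $w\in X$, the remaining energy $D=H-W$ is comparable to $\|w\|^2+\|p\|^2$.

The minimizer satisfies $H_q[w]=0$ for all $w\in X$, where subscripts denote derivatives at $(Q,0,r)$. Differentiating this identity gives
\begin{equation}\label{eq:orth}
H_{qq}[\partial_AQ,w]=0,\quad H_{qq}[\partial_rQ,w]=-H_{qr}[w].
\end{equation}
Define the momenta $P=\langle p\,\partial_AQ\rangle$ and $Z=\langle p\,\partial_rQ\rangle$, both $O(\sqrt D)$, and let $\delta=R+|r|+\sqrt D$. Then
\begin{subequations}\label{eq:red}
\begin{align}
\dot A&=P+O(\delta\sqrt D),\label{eq:A}\\
\dot P&=-\nabla_AW+O(D+|\dot r|\sqrt D),\label{eq:P}\\
\dot H&=\dot r\,\big[\partial_rW+\dot Z+O(D+|\dot r|\sqrt D)\big],\label{eq:H}\\
\tfrac12|P|^2&\le(1+C\delta)D.\label{eq:kin}
\end{align}
\end{subequations}
Equations~\eqref{eq:A} and \eqref{eq:kin} hold because $\partial_AQ=f+O(\delta)$ and because $H_{pp}$ is within $O(\delta)$ of its threshold value $e_k$. For the other two, evenness in $p$ gives $-\dot p=H_q+H_{qq}w+O(D)$. Pairing this with $\partial_AQ$ and using Eq.~\eqref{eq:orth} yields Eq.~\eqref{eq:P}. Pairing it with $\partial_rQ\in X$ yields $\dot Z=H_{qr}[w]+O(D+|\dot r|\sqrt D)$. Equation~\eqref{eq:H} then follows from $\dot H=\dot r\,(\partial_rW+H_{qr}[w]+O(D))$. Note that Eq.~\eqref{eq:P} has no term linear in $w$.

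Along the ramp, the energy above the instantaneous supersolid is $\cE=D+U$, with
\begin{align}
U(R,\rho)&=W(R,r_0(\rho))-W(\rho,r_0(\rho))\nonumber\\
&=(R^2-\rho^2)^2\,c(R^2,\rho^2).\label{eq:U}
\end{align}
By (ii), $c$ is smooth and positive near the branch, and $c(0,0)=u/4$. Let $B=R/\rho$ and $\mu=\mu_0/u$. For the moment, suppose that the state stays in the neighborhood of the branch, with
\begin{equation}\label{eq:boot}
|B^2-1|\le1-\mu/2,\qquad y\le1-\mu/2 .
\end{equation}
The quantity $y$, defined below, satisfies $\cE\le C\rho^4y^2$. Under these conditions $R$ is comparable to $\rho$, and $\delta=O(\rho)$.

The main step is to correct $\cE$ by a virial term. Split $P$ into components $P_\parallel$ and $P_\perp$ along and across $A$, and define
\begin{equation}
\cF=\cE-\dot rZ-\dot\rho\,\chi P_\parallel,\qquad\chi=(3-B)/2>0 .
\end{equation}
Equations~\eqref{eq:red} give
\begin{align*}
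\dot\cE&=\dot\rho\,\partial_\rho U+\dot r\dot Z+O(\dot\rho D+\dot\rho^2\sqrt D),\\
\frac{d(\chi P_\parallel)}{dt}&=-\chi\partial_RU+\frac{\chi P_\perp^2}{R}-\frac{P_\parallel^2}{2\rho}+O\Big(D+\frac{\dot\rho}{\rho}\sqrt D\Big).
\end{align*}
The ramp has $\ddot\rho=3\dot\rho^2/(4\rho)$. Dropping the $P_\perp$ term, which enters $\dot\cF$ with a negative sign, we obtain
\begin{equation*}
\dot\cF\le\dot\rho\Big[(\partial_\rho+\chi\partial_R)U+\frac{P_\parallel^2}{2\rho}+CD\Big]+C\frac{\dot\rho^2}{\rho}\sqrt D .
\end{equation*}
From Eq.~\eqref{eq:U},
\begin{equation*}
\rho\,(\partial_\rho+\chi\partial_R)U=\Big[1+3\,\frac{1-B}{1+B}+O(\rho^2)\Big]U .
\end{equation*}
Using Eq.~\eqref{eq:kin} and $|1-B|/(1+B)\le|B^2-1|$, we arrive at
\begin{equation}\label{eq:F}
\frac{d\cF}{d\ln\rho}\le\big(1+3|B^2-1|+C\rho\big)\cE+C\dot\rho\sqrt\cE .
\end{equation}
Below the barrier the coefficient of $\cE$ is essentially smaller than 4, so the excitation grows more slowly than the barrier height $u\rho^4/4$.

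To make this precise, note that $|\cF-\cE|\le C_1\dot\rho\sqrt\cE$ for some $C_1$. The function $\cG=\cF+(C_1^2+1)\dot\rho^2$ then satisfies
\begin{equation}
\cG\ge\tfrac12\cE+\dot\rho^2,\qquad|\sqrt\cG-\sqrt\cE|\le C\dot\rho ,
\end{equation}
and it obeys Eq.~\eqref{eq:F} with $\cG$ in place of both $\cF$ and $\cE$. Define
\begin{equation}
y=\sqrt{\frac{4\cG}{u\rho^4}},\qquad\kappa=\frac{\dot\rho}{\sqrt u\,\rho^2}=C\eta^{3/2}\rho^{-5/4}.
\end{equation}
The adiabaticity parameter $\kappa$ is at most $C\eta^{1/4}$. Since $U\le\cE$,
\begin{equation}\label{eq:B}
|B^2-1|\le(1+C\rho)(y+C\kappa),
\end{equation}
and Eq.~\eqref{eq:F} becomes a logistic inequality,
\begin{equation}\label{eq:logistic}
\frac{dy}{d\ln\rho}\le-\tfrac32\,y(1-y)+C\rho y+C\kappa .
\end{equation}
For $h=y/(1-y)$ it reads $dh/d\ln\rho\le(-\frac32+C\rho)h+C\kappa$, where we used $y\le1-\mu/2$. Integration gives
\begin{equation}\label{eq:h}
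h(\rho)\le\big[h(\eta)+C\rho^{1/4}\big]\,e^{C\rho}\,(\eta/\rho)^{3/2}.
\end{equation}
In particular, $\cE\le C\rho^4h^2\le C\eta^3\rho$.

It remains to justify our provisional assumptions. By Eq.~\eqref{eq:trapped}, they hold at the start with $y\le1-\mu$ when $\eta$ is small. For $\rho\le\sqrt\eta$, Eqs.~\eqref{eq:h} and \eqref{eq:B} bound both $y$ and $|B^2-1|$ by $1-\mu+o(1)$ as $\eta\to0$. For $\rho\ge\sqrt\eta$ they show that both are $o(1)$. The distances $|R-\rho|$, $\|w\|$ and $\|p\|$ are $o(1)$ throughout. All the assumed inequalities are thus strictly improved, and by continuity they never fail. This proves the Lemma, and with it Result 2.

\section{Closed-form schemes close to the transition}\label{sec:closed}

The constants in Result 2 are not explicit, so it is useful to have a more concrete version. When $R=O(\lambda)$, $r=O(\lambda^2)$ and $D=O(\lambda^4)$, Eqs.~\eqref{eq:red} reduce, with relative corrections $O(\lambda)$, to the amplitude equation
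\begin{equation}\label{eq:duffing}
\ddot A=rA-u|A|^2A .
\end{equation}
The statements of this section refer to Eq.~\eqref{eq:duffing} with $\epsilon\to0$.

Prescribe a nondecreasing trajectory $\rho(t)>0$ and choose the control that produces it,
\begin{equation}
r(t)=u\rho^2+\ddot\rho/\rho .
\end{equation}
For any other solution, $\bm B=A/\rho$ obeys exactly
\begin{equation}\label{eq:friction}
\bm B''+3\kappa\bm B'=(1-|\bm B|^2)\bm B,
\end{equation}
where primes denote $d/ds$, with $ds=\sqrt u\,\rho\,dt$. The growth of $\rho$ acts as a friction on the differences between shots. Indeed,
\begin{equation}
\cL=2|\bm B'|^2+(|\bm B|^2-1)^2
\end{equation}
satisfies $\cL'=-12\kappa|\bm B'|^2\le0$. If $\rho$ ends at rest at $\rho_f$, the final value of $\cL$ is $\cE/E_c$.

The simplest choice needs only three quenches. At $r=\Gamma^2$, a reference seed follows $\rho=\Gamma\sqrt{2/u}\,{\rm sech}\,\Gamma(t-t_m)$. We switch to $r=-\Omega^2$ when
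\begin{equation}\label{eq:switch}
\rho^2=\rho_f^2\,\frac{\Omega^2+r_f/2}{\Omega^2+\Gamma^2}.
\end{equation}
By energy conservation $\rho$ then stops exactly at $\rho_f$, and at that moment we quench to $r_f$. A seed $B_0$ times as large as the reference has $|\bm B|\to B_0$ and $\bm B'\to0$ in the linear stage. It therefore ends with
\begin{equation}
\cE\le(B_0^2-1)^2E_c .
\end{equation}
The reference seed ends with no excitation. For isotropic Gaussian noise $B_0^2$ is exponentially distributed, and taking its mean to be $1/2$ gives a mean excitation of at most $E_c/2$. The Bang-Bang leaves at least $E_c$ in every shot.

This gain costs no time. The scattering lengths of Ref.~\cite{alana} give $\Gamma^2:\Omega^2:r_f\approx3.5:1.5:1$. The switch \eqref{eq:switch} then comes $\Gamma^{-1}{\rm arccosh}\sqrt{17.5}\approx2.1/\Gamma$ before the maximum at $t_m$. While braking, $\dot\rho^2\ge2.2\,r_f(\rho_f^2-\rho^2)$, so the brake lasts less than $1.2/\Gamma$. The reference seed is at rest in the ground state about $1/\Gamma$ before $t_m$. This is roughly when the Bang-Bang makes its second quench.

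To remove the excitation for other seeds, we insert a stage of constant friction. We brake a first time so that $\dot\rho=\kappa\sqrt u\rho^2$ at $\rho=\eta$, and continue with
\begin{equation}
\rho=\frac1{\kappa\sqrt u\,(t_*-t)},\qquad r=\frac{1+2\kappa^2}{\kappa^2(t_*-t)^2}.
\end{equation}
A second brake stops $\rho$ at $\rho_f$. This stays in the window if $(1+2\kappa^2)r_f\le\Gamma^2$, and it adds a time $\tau<1/(\kappa\sqrt u\,\eta)$. Seeds with $0<B_0^2<2$ have $\cL<1$, so $\bm B$ stays on one ray and relaxes to $|\bm B|=1$. For $9\kappa^2<8$ the relaxation is underdamped, and $\cL=O(e^{-3\kappa s})=O(\eta^3/\rho^3)$. In the amplitude equation the excitation therefore falls as $\tau^{-3}$.

\section{Three-dimensional tube}\label{sec:3D}

Once the transverse profile can move, quenches excite its breathing modes, and they must be replaced by ramps. We consider the three-dimensional extended GP equation in a periodic tube, truncated to finitely many modes. The truncation must keep the translation and reflection symmetries along $x$ and be smooth near the states involved. An example is a set of plane waves times a transverse grid on which those states do not vanish.

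The $x$-independent stationary state $z_r$ now depends on $r$, and $H$ is measured from it. We keep (ii), and assume that $r$ has nonzero derivative with respect to $a_s$. In place of (i) we assume the following.

(i$'$) A single pair of modes softens at $r=0$. Throughout the window, $z_r$ is a nondegenerate minimum among $x$-independent states. For $0<r\le\Gamma^2$, the roton rate $\sqrt r$ exceeds the real part of every other eigenvalue of the linearized equations.

\medskip
\noindent\textbf{Result 3.} \textit{Let $\zeta$ be a centered nondegenerate Gaussian with the symmetries of the ring. For every $\theta>0$ and all small enough $\epsilon$, there is a continuous, seed-independent protocol of duration at most $(1+\theta)\Gamma^{-1}\ln(1/\epsilon)$ that gives $\cE\le\theta$ with probability at least $1-\theta$.}
\medskip

In Eq.~\eqref{eq:chart} we now expand around the critical profile, with $q,p$ orthogonal to it. Let $M=H_{pp}$ at threshold, and let $f$ be the two zero modes of $H_{qq}$, normalized by $\langle f_iM^{-1}f_j\rangle=\delta_{ij}$. With $A=\langle qM^{-1}f\rangle$, Sec.~\ref{sec:ramp} holds with $M$ in place of $e_k$. It suffices to reach Eq.~\eqref{eq:trapped} with $\mu_0$ independent of $\eta$. We fix the parameters in the order $K$, $\eta$, $v$, $\epsilon$, where $v$ is a small ramp speed.

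\textit{Background.} Let $r_1=r_0(\eta)/2$ and $\Gamma_1=\sqrt{r_1}$. We ramp $r$ at speed $v$ from $-\Omega^2$ to $\Gamma^2$ and hold it there. We then ramp back at speed $v$ to $r_1$, which is reached at a time $t_1$, and hold again. The noiseless solution $\bar z$ stays $x$-independent. Within that subspace, the derivation of Eq.~\eqref{eq:H} gives $d(H-\dot rZ)/dt=O(vH+v^2\sqrt H)$ on each ramp. The ramps last $O(1/v)$, so $H=O(v^2)$ and $\bar z=z_r+O(v)$ at all times.

\textit{Amplification.} From the first hold on, the linearization around $\bar z$ is within $O(v)$ of a matrix that changes at speed $O(v)$. By (i$'$), the leading eigenvalue of that matrix is separated from the others by a gap. Exponential dichotomies persist under such slow variations and small perturbations \cite{coppel}. The propagator therefore has a dominant plane within $O(v)$ of the roton eigenplane. Relative to this plane, a complementary subspace decays exponentially, with constants independent of $v$. By symmetry the propagator acts on the plane as a scalar $G(t)/G(t')$, with $\dot G/G=\sqrt r+O(v)$.

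The dominant part of the linear solution is then $\epsilon G(t)\xi$, where $\xi$ is an isotropic Gaussian vector in the plane. We scale $G$ so that $\xi$ has unit variance. The value of $G$ at the start of the hold is bounded above and below uniformly in $\epsilon$. We choose $K$ so that $\|\zeta\|\le K$ and $1/K\le|\xi|\le K$ with probability at least $1-\theta$. We choose the length of the first hold so that $\epsilon G(t_1)=\sqrt v$, which gives
\begin{equation}\label{eq:t1}
t_1\le(\Gamma-Cv)^{-1}\ln(1/\epsilon)+O(1).
\end{equation}
The initial transient becomes negligible as $\epsilon\to0$. The argument for Eq.~\eqref{eq:lin}, with $G$ in place of $e^{\Gamma t}$, then gives $z(t_1)=z_{r_1}+\sqrt v\,\xi+O(v)$.

\textit{Second hold.} At $r_1$, the strong unstable manifold consists of the translates of one orbit,
\begin{equation*}
z_u(t)=z_{r_1}+e^{\Gamma_1t}\hat\xi+O(e^{2\Gamma_1t}),\qquad t\to-\infty,
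\end{equation*}
with $\hat\xi$ a unit vector. The state $z(t_1)$ is within $O(v)$ of the point with $e^{\Gamma_1t}=\sqrt v|\xi|$ on the corresponding translate. By Gronwall's inequality, this deviation grows at most as $e^{\Gamma_1t}$. It is still $O(\sqrt v)$ after a time $\Gamma_1^{-1}\ln(1/\sqrt v)+O(1)$. As $v\to0$, all the selected shots thus follow $z_u$, with relative delays of at most $2\Gamma_1^{-1}\ln K$.

On this orbit $H=0$, so $D=-W\le r_1R^2$ and $|\dot R|\le C\eta R$. As long as $uR^2\le r_1/2$, Eqs.~\eqref{eq:red} give
\begin{equation*}
\frac{d(A\cdot P)}{dt}=|P|^2+R^2\big[r_1-uR^2+O(\eta^3)\big]\ge\frac{r_1R^2}{4}.
\end{equation*}
Since $A\cdot P$ starts from zero and is at most $C\eta R^2$, it grows exponentially, and the orbit must reach $uR^2=r_1/2$. We end the hold when a shot with $|\xi|=K$ would get there. Because $\Gamma_1$ is comparable to $\eta$, the bound on $\dot R$ shows that every selected shot then has $R\ge b\eta$, with $b>0$ depending only on $K$.

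\textit{Trapping.} We now raise $r$ linearly from $r_1$ to $r_0(\eta)$ in a time $S/\eta$. As long as $H\le\eta^4$, we have $R=O(\eta)$, $D=O(\eta^4)$ and $|\dot R|\le C\eta^2$. For a small fixed $S$, therefore, $R\ge b\eta/2$ throughout. Integrating Eq.~\eqref{eq:H}, the change of energy is
\begin{equation}
\Delta H=-\tfrac12\int R^2\,dr+O(\eta^5).
\end{equation}
This confirms $H\le\eta^4$ along the way. At the end it gives Eq.~\eqref{eq:trapped} with $\mu_0=ub^2/32$, for small $\eta$ and $v$. The Lemma now yields $\cE\le C\eta^3\le\theta$. All stages after $t_1$ have durations independent of $\epsilon$, so Eq.~\eqref{eq:t1} completes the proof.

\section{Three-body losses}\label{sec:losses}

To first order in the loss rate, the fraction of atoms lost in the quasi-1D model is $\gamma_3\int_0^T\langle|\psi|^6\rangle dt$, evaluated along the lossless evolution. Here $\gamma_3$ is the rate in the uniform gas, taken to be independent of $a_s$. Since $\langle|\psi|^6\rangle\ge1$, Result 1(a) shows that every protocol loses at least $\gamma_3[\Gamma^{-1}\ln(1/\epsilon)-C]$. In our scheme $\langle|\psi|^6\rangle=1+O(\|z\|^2)$. The correction integrates to $O(\eta^2)$ over the Bang and the Brake, and it is bounded during the ramp. The loss is thus $\gamma_3[\Gamma^{-1}\ln(1/\epsilon)+O(\tau)]$, which is minimal up to a term independent of the noise.

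Losses also shift $a_s^c$, an effect our proofs do not include. The ramp starts at a distance $O(\eta^2)$ from the transition, so an experiment would have to track $a_s^c$ to better than this accuracy.

\section{Conclusions}\label{sec:conclusions}

A supersolid can be formed at the speed of the deepest available quench and with arbitrarily small excitation, using only the scattering length and without knowing the seed. In the quasi-1D theory, the Bang-Brake-Ramp scheme leaves an excitation $O(\tau^{-2})$ for an added time $\tau$, where the Bang-Bang leaves the full condensation energy. Under Eq.~\eqref{eq:window}, no other protocol can improve its duration by more than a term independent of the noise. The same leading time and a vanishing excitation are attainable when the transverse dynamics is included.

The results have limits. They concern weak classical-field noise and a continuous transition on a ring of fixed length, and the three-dimensional statement needs a cutoff and comes without a lower bound. They do not cover the axial harmonic trap simulated in Refs.~\cite{alana,whitty}, where two nearly degenerate patterns compete. We have not evaluated the constants, so we make no numerical comparison with the optimized ramps of Ref.~\cite{whitty}. The exponent 2 is probably not optimal, as the $\tau^{-3}$ law of the amplitude equation suggests.

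Apart from Sec.~\ref{sec:limits}, the arguments rely mainly on symmetry, on the presence of a single soft pair of modes, and on a positive quartic coefficient. We therefore expect the scheme to be useful at other continuous transitions driven by a modulational instability.

\end{document}
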